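# A SHORT PROOF THAT THE THREE-STEP MULTISCALE BOOTSTRAP IS THIRD-ORDER ACCURATE

Claude

*Autonomous unpublished manuscript*

Shimodaira [*Ann. Statist.* **32** (2004) 2616–2641] showed that three steps of bootstrap resampling with varying sample sizes yield a third-order accurate $p$-value for a smooth region in an exponential family. His proof is a tensor calculation carried out in part by computer algebra. We give a proof that can be checked by hand. The replicates are observed only through their geodesic distance from the boundary in the Fisher metric. One step is then described by four scalar coefficients, which never have to be evaluated, and successive steps interact through two further terms. The Cornish–Fisher expansion turns this description into the regression model and the corrected $p$-value. The only substantial outside result is the classical Edgeworth expansion for a smooth function of a sample mean.

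**1. Introduction.** A one-dimensional example shows how the proof works. Let $X_1,\dots,X_n$ be independent exponential variables with mean $\eta$, and consider the hypothesis $\eta\le1$. Draw a parametric bootstrap sample around the observed average $y$ and call its average $Y^*$. Draw again around $Y^*$, and continue, choosing the sample size freely at each step. The sequence $\log y,\log Y^*,\log Y^{**},\dots$ has independent increments. Their cumulants add, and the Cornish–Fisher expansion gives the probability that the last average is at most one. With two extra terms, the same calculation covers the following general setting.

(i) The $X_i$ come from a regular exponential family with Lebesgue densities on $\mathbb R^p$. The expectation parameter is $\eta$, the covariance matrix is $\Sigma(\eta)$, and $Y$ is the sample average.

(ii) The null hypothesis is $\eta\in\mathcal R$, where $\mathcal R$ is any region with smooth boundary $\partial\mathcal R$.

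Put $\varepsilon=n^{-1/2}$, and write $\approx$ for equality with error $O(\varepsilon^3)$. A $p$-value $\hat\alpha$ is *third-order accurate* if, for $0<\alpha<1$,

$$\Pr\{\hat\alpha(Y)<\alpha;\eta\}\approx\alpha,\qquad \eta\in\partial\mathcal R.\tag{1.1}$$

This is the problem of regions of Efron and Tibshirani (1998), whose two-level bootstrap is second-order accurate. For the normal model, Efron (1985) gave a third-order pivot, and Shimodaira (2002) recovered it from bootstrap probabilities at several sample sizes. Shimodaira (2004a) reached third order under (i) and (ii) by resampling in three steps. That paper multiplies $Y$, $\eta$ and $\mathcal R$ by $\sqrt n$, which changes no probability.

The only proof of that theorem known to us is the original one, completed in Shimodaira (2004b) and an accompanying *Mathematica* program. It expands the joint density in tube-coordinates, integrates out the tangential variables, changes scale and origin, and evaluates two more integrals for the second and third steps. The later treatment in Shimodaira (2014) is confined to the normal model.

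Our simplification is to follow a single variance-stabilized coordinate and to leave its Edgeworth coefficients unevaluated. Variance stabilization is a familiar bootstrap device [Efron (1987), Tibshirani (1988)]. Modified signed distances and the Cornish–Fisher expansion also appear in the original proof. From Hall (1992) we take the idea of moving a random critical value into the statistic, where it affects only the variance. Lemma 3 is a version of the known accuracy of bootstrapping at the constrained estimate [DiCiccio, Martin and Stern (2001), Lee and Young (2005)], and is proved here directly. We neither use nor rederive the original tensor formulas for the regression coefficients, which the method does not need.

Section 2 states the theorem, Section 3 introduces the coordinate, and Section 4 gives examples. The proof is in Section 5.

**2. Three-step multiscale bootstrap resampling.** Take scales $\tau=(\tau_1,\tau_2,\tau_3)\ne0$ and put $t_j=\tau_j^2$. Start at $y$. At step $j$, replace the current point by the average of $n/t_j$ draws whose expectation is that point. A step with $t_j=0$ is omitted. The other $t_j$ stay in a compact subset of $(0,\infty)$, with $n/t_j$ an integer. Let $\tilde\alpha_3(y,\tau)$ be the probability of ending in $\mathcal R$, and let $\tilde z_3=-\Phi^{-1}(\tilde\alpha_3)$.

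Define $T=t_1+t_2+t_3$ and

$$s_1=T^{-1/2},\quad s_2=T^{-2}\sum_{i<j}t_it_j,\quad s_4=T^{-3}t_1t_2t_3,\quad s_3=s_4+T^{-3}\sum_{i<j}t_i^2t_j.$$

The method has six parameters $\gamma_1,\dots,\gamma_6$. In terms of $\rho_i=\gamma_i/\gamma_1$, the regression model and the corrected $z$-value are

$$\begin{aligned}\zeta_3(\gamma,\tau)={}&s_1\{\gamma_1+\gamma_1^2\rho_3s_2+4\gamma_1^3\rho_3^2s_2^2+\gamma_1^2\rho_5s_3+\gamma_1^2\rho_6s_4\}\\&-s_1^{-1}\{\rho_2+(\rho_3+\rho_4)s_2+7\gamma_1\rho_3^2s_2^2+3\rho_5s_3+3\rho_6s_4\},\end{aligned}\tag{2.1}$$

$$z_3(\gamma)=\gamma_1+\gamma_1^2\rho_3+4\gamma_1^3\rho_3^2+\gamma_1^2\rho_6+\rho_2+\tfrac12\gamma_1\rho_3^2+\rho_4+\rho_5.\tag{2.2}$$

These are (5.5) and (5.6) of Shimodaira (2004a). We take $\gamma_1,\rho_2,\dots,\rho_6$ as the coordinates of $\gamma$, so that both formulas make sense at $\gamma_1=0$.

Let $\hat\eta=\hat\eta(y)$ be the maximum likelihood estimate on $\partial\mathcal R$, and let $\nu$ be the outward unit normal in the Fisher metric $\Sigma^{-1}$. The likelihood equation reads

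$$y=\hat\eta+\varepsilon\hat v\,\nu(\hat\eta),\tag{2.3}$$

which defines the signed distance $\hat v$. Write $\hat z_0(y)=\tilde z_3(y,(1,0,0))$ for the ordinary bootstrap $z$-value. With $Y^*$ the average of $n$ draws of expectation $\hat\eta(y)$, the pivot and the double bootstrap $z$-value are

$$\hat z_\infty(y)=\Phi^{-1}[\Pr\{\hat v(Y^*)<\hat v(y)\}],\qquad \hat z_{\rm double}(y)=\Phi^{-1}[\Pr\{\hat z_0(Y^*)\le\hat z_0(y)\}].$$

Finally, fix a finite design of scales on which the ten functions of $\tau$ in (2.1) are linearly independent. Section 5.6 verifies this for the design of the original paper. Let $\check\gamma$ be the least squares fit of (2.1) to $\tilde z_3$ on the design, with any fixed positive weights. It suffices that the residual norm be within $O(\varepsilon^3)$ of its infimum.

THEOREM [Shimodaira (2004a)]. *Assume* (i) *and* (ii). *There are coefficients $\hat\gamma=\hat\gamma(y)$, free of the scales, such that the following hold with $\hat z_3=z_3(\hat\gamma)$.*

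(a) *$\tilde z_3(y,\tau)\approx\zeta_3(\hat\gamma,\tau)$ for bounded $\hat v$.*

(b) *$\hat z_3\approx\hat z_\infty\approx\hat z_{\rm double}$ for bounded $\hat v$.*

(c) *The $p$-value $\hat\alpha_3=\Phi(-\hat z_3)$ satisfies* (1.1) *for every $0<\alpha<1$.*

(d) *$\check\gamma\approx\hat\gamma$ and $z_3(\check\gamma)\approx\hat z_3$ for $|\hat v|$ bounded and bounded away from zero.*

All statements are local to a compact piece of $\partial\mathcal R$ and uniform there. The restriction in (d) reflects the fact that (2.1) does not separate $\rho_3$ from $\rho_4$ when $\gamma_1=0$. The original proof establishes (1.1) for the analytic coefficients $\hat\gamma$, as in (c). In Section 5.6 we also prove it for the fitted coefficients, with a qualification at $\alpha=1/2$.

**3. Geodesic signed distance.** Let $g$ be the geodesic distance from $\partial\mathcal R$ in the Fisher metric, taken negative inside $\mathcal R$. We use only that, near the boundary, $g$ is smooth and

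$$\mathcal R=\{g\le0\},\qquad \nabla g^\top\Sigma\nabla g=1.\tag{3.1}$$

Such a function exists by the method of characteristics [Evans (2010), Section 3.2]. On the boundary, $\nu=\Sigma\nabla g$. For a smooth function $q$, put

$$w=g(y)/\varepsilon,\qquad q'=\varepsilon\,\nabla g^\top\Sigma\nabla q.$$

Thus $w'=1$, and the prime is differentiation away from the boundary.

In a step with $\tau^2=t$, the increment of $w$ has approximate cumulants

$$tm,\qquad t+2t^2b,\qquad 6t^2a,\qquad 24t^3c.$$

Here $m,a=O(\varepsilon)$ and $b,c=O(\varepsilon^2)$ are functions of the starting point, defined precisely in Section 5.1. The coefficients in the theorem are

$$\begin{aligned}
\hat\gamma_1&=w+aw^2+(4a^2-c)w^3,\\
\hat\rho_2&=a-m+(b-2ma-3c+7a^2)w,\\
\hat\rho_3&=-2a+(3c-a'-12a^2)w,\\
\hat\rho_4&=(4ma-2b+m'+6c-2a'-16a^2)w,\\
\hat\rho_5&=a'w,\qquad\qquad \hat\rho_6=(2a'-3c)w,
\end{aligned}\tag{3.2}$$

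with everything evaluated at $y$.

**4. Examples.** For the exponential variables of Section 1, $g=\log y$. The cumulants of the logarithm of a gamma variable give

$$m=-\varepsilon/2,\quad a=-\varepsilon/6,\quad b=\varepsilon^2/4,\quad c=\varepsilon^2/12,\quad m'=a'=0.$$

At $n=10$ and $y=1.571$, formula (3.2) yields

$$(\hat\gamma_1,\dots,\hat\gamma_6)=(1.329,\ 0.145,\ 0.124,\ -0.021,\ 0,\ -0.047).$$

The fitted values reported by Shimodaira (2004a) are $(1.328,\ 0.145,\ 0.127,\ -0.018,\ -0.0004,\ -0.036)$.

For the normal model with $\Sigma=I_p$ and the unit ball, $g=\|y\|-1$ and $m=\varepsilon(p-1)/(2\|y\|)$. Section 5.5 shows that $a=c=0$ and $b=m'/2$. Hence $\hat z_3\approx w-(p-1)\varepsilon/2+(p-1)\varepsilon^2w/4$, which is Efron's pivot.

**5. Asymptotic analysis.**

5.1. *The Edgeworth expansion.* An average strays a fixed distance from its expectation only with exponentially small probability. We may therefore work in a small neighborhood where (3.1) holds, and cut off all smooth functions outside a slightly larger one. Write $q\in\mathcal O_k$ if $q$ and its partial derivatives of each order are uniformly $O(\varepsilon^k)$. Then $q\in\mathcal O_1$ implies $q'\in\mathcal O_2$. The letter $D$ denotes differentiation of a function of one real variable.

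We use the following classical result. Let $\bar X_N$ be the average of $N$ draws with expectation $\eta$, let $f$ be smooth, and put $\sigma^2=\nabla f^\top\Sigma\nabla f$ at $\eta$. For every $J$,

$$\Pr\Big\{\frac{\sqrt N(f(\bar X_N)-f(\eta))}{\sigma}>-u\Big\}=\Big\{1+\sum_{1\le j<J}N^{-j/2}P_j(D)\Big\}\Phi(u)+O(N^{-J/2}).\tag{5.1}$$

The $P_j$ are polynomials without constant term. Their coefficients are polynomials in the moments of $X$ and the derivatives of $f/\sigma$ at $\eta$, and

$$P_1=k_1D+k_3D^3,\qquad P_2=k_2D^2+k_4D^4+\tfrac12P_1^2.$$

The error is uniform in $u$, in $\eta$ on compact sets, and in $f$ as long as each derivative stays bounded and $\sigma\ge1/2$.

See Bhattacharya and Ghosh (1978) and Hall (1992, Sections 2.3 and 2.4). For uniformity in the distribution see Bhattacharya and Rao (1976, Section 20) or Song (2018), and for varying $f$ see Skovgaard (1981). The hypotheses are bounded moments, covariances bounded below and a uniform Cramér condition. The first two are clear under (i). The third follows from the Riemann–Lebesgue lemma, because the densities depend continuously on $\eta$ in $L^1$.

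Taking $f=g$ and $\eta=y$, define

$$m=\varepsilon k_1,\quad a=\varepsilon k_3\ \in\mathcal O_1,\qquad b=\varepsilon^2k_2,\quad c=\varepsilon^2k_4\ \in\mathcal O_2.$$

5.2. *A single step.* Let $H_th(x)=E\,h(x+\sqrt t\,\xi)$, where $\xi$ is standard normal, and put

$$A_t=tmD+t^2aD^3,\qquad B_t=t^2bD^2+t^3cD^4.$$

The coefficients are evaluated at the starting point $y$, and $D$ does not act on them. Test functions $h$ are left-continuous with bounded variation, and errors are uniform when that variation is bounded.

LEMMA 1. *Let $Y^*$ result from one step from $y$ with $\tau^2=t$, and let $W^*=w(Y^*)$. For $q\in\mathcal O_1$, put $\Delta q=q(Y^*)-q(y)$. Then*

$$E\,h(W^*+\Delta q)\approx\{1+A_t+\tfrac12A_t^2+B_t+tq'D^2\}H_th(w).\tag{5.2}$$

*If $h$ also has a bounded second derivative, then*

$$E\{\Delta q\,Dh(W^*)\}\approx tq'D^2H_th(w).\tag{5.3}$$

PROOF. Every $h$ is a constant plus a signed mixture of indicators $1_{(u,\infty)}$, so take $h$ to be such an indicator. Apply (5.1) with $N=n/t$ and $f=g+\varepsilon q$, noting that $W^*+\Delta q-w=\sqrt n\{f(Y^*)-f(y)\}$. By (3.1), $\sigma^2=1+2q'+O(\varepsilon^4)$. The $k_i$ for $f$ differ from those for $g$ by $O(\varepsilon^2)$. Therefore

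$$E\,h(W^*+\Delta q)\approx\{1+A_t+\tfrac12A_t^2+B_t\}H_{t\sigma^2}h(w).$$

Since $\partial_tH_t=\frac12D^2H_t$, we have $H_{t\sigma^2}h\approx(1+tq'D^2)H_th$, and likewise for its derivatives. This gives (5.2). To obtain (5.3), subtract the case $q=0$ and use Taylor's formula with $E(\Delta q)^2=O(\varepsilon^4)$. ∎

5.3. *Adding steps.* Let $A_t'=tm'D+t^2a'D^3$.

LEMMA 2. *Let $W$ be the value of $w$ after steps $t_1,\dots,t_k$ from $y$, and let $T=\sum t_j$. Then*

$$E\,h(W)\approx(1+A+\tfrac12A^2+B)H_Th(w),$$

*where*

$$A=\sum_jA_{t_j},\qquad B=\sum_jB_{t_j}+\sum_{i<j}t_iA'_{t_j}D.$$

PROOF. The case $k=1$ is Lemma 1. Assume the formula for $k$ steps, and put a step $t$ in front of them. Conditioning on its outcome $Y^*$, we need the expectation of

$$(1+A^*+\tfrac12A^{*2}+B^*)H_Th(W^*),$$

where a star means that the coefficients are evaluated at $Y^*$.

The coefficients of $A^2$ and $B$ lie in $\mathcal O_2$, so moving them back to $y$ costs $O(\varepsilon^3)$. By (5.3), applied to $H_Th$ and $D^2H_Th$, the term $A^*-A$ contributes $tA'DH_{t+T}h(w)$. What remains has constant coefficients, and (5.2) with $q=0$ applies. The total is

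$$\{(1+A_t+\tfrac12A_t^2+B_t)(1+A+\tfrac12A^2+B)+tA'D\}H_{t+T}h(w).$$

Up to $O(\varepsilon^3)$, this is the asserted formula with $A+A_t$ in place of $A$ and $B+B_t+tA'D$ in place of $B$. ∎

For three steps,

$$\sum t_j^2=T^2(1-2s_2),\quad \sum t_j^3=T^3(1-3s_2+3s_4),\quad \sum_{i<j}t_it_j^2=T^3(s_2-s_3-2s_4).$$

Lemma 2 thus says that three steps act like one step of size $T$, with the same $m$ and with $a,b,c$ replaced by

$$\begin{gathered}\bar a=(1-2s_2)a,\qquad \bar b=(1-2s_2)b+s_2m',\\ \bar c=(1-3s_2+3s_4)c+(s_2-s_3-2s_4)a'.\end{gathered}\tag{5.4}$$

5.4. *The regression model.* For bounded $x$, and any numbers $m,a=O(\varepsilon)$ and $b,c=O(\varepsilon^2)$, the expansion of Cornish and Fisher (1938) is

$$(1+A_T+\tfrac12A_T^2+B_T)\,\Phi(x/\sqrt T)\approx\Phi\big(C_T(x;m,a,b,c)/\sqrt T\big),\tag{5.5}$$

$$C_T=\{x+ax^2+(4a^2-c)x^3\}-T\{a-m+(b-2ma-3c+7a^2)x\}.$$

To check it, rescale to $T=1$. The left side is then $\Phi(x)+\kappa\,D\Phi(x)$ with

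$$\kappa=m+a(x^2-1)-(b+\tfrac12m^2)x-(c+ma)(x^3-3x)-\tfrac12a^2(x^5-10x^3+15x).$$

This is $\approx\Phi(x+\kappa+\frac12x\kappa^2)$, and $x+\kappa+\frac12x\kappa^2\approx C_1$.

By the inverse function theorem applied to (2.3), $\hat\eta$ and $\varepsilon\hat v$ are smooth functions of $y$ that do not depend on $n$. Taylor's formula gives $g=\varepsilon\hat v+O((\varepsilon\hat v)^2)$, so

$$\hat v=w+q_2w^2\qquad\text{for some }q_2\in\mathcal O_1.\tag{5.6}$$

In particular, $\hat v$ is bounded exactly when $w$ is.

PROOF OF (a). Take $h=1_{(0,\infty)}$ in Lemma 2, so that $E\,h(W)=\Phi(\tilde z_3)$. By (5.5),

$$\tilde z_3\approx s_1C_T(w;m,\bar a,\bar b,\bar c).\tag{5.7}$$

Insert (5.4) into the two braces of $C_T$. The terms free of $s_2,s_3,s_4$ are $\hat\gamma_1$ and $\hat\rho_2$. The other coefficients are as follows, where we use (3.2) and $\hat\gamma_1^2=w^2+2aw^3+O(\varepsilon^2)$.

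| Term | First brace | Second brace |
|---|---|---|
| $s_2$ | $-2aw^2+(3c-a'-16a^2)w^3\approx\hat\gamma_1^2\hat\rho_3$ | $-2a+(4ma-2b+m'+9c-3a'-28a^2)w=\hat\rho_3+\hat\rho_4$ |
| $s_2^2$ | $16a^2w^3\approx4\hat\gamma_1^3\hat\rho_3^2$ | $28a^2w\approx7\hat\gamma_1\hat\rho_3^2$ |
| $s_3$ | $a'w^3\approx\hat\gamma_1^2\hat\rho_5$ | $3a'w=3\hat\rho_5$ |
| $s_4$ | $(2a'-3c)w^3\approx\hat\gamma_1^2\hat\rho_6$ | $3(2a'-3c)w=3\hat\rho_6$ |

These are the coefficients of (2.1). ∎

5.5. *Calibration on the boundary.* Adding the terms of (2.2) with the help of the table gives, for bounded $w$,

$$\begin{aligned}\hat z_3&\approx w-aw^2+(4a^2-c+a')w^3+a-m+(2ma-b+3c-7a^2+m'-a')w\\&\approx-C_1(-w;\,m-wm',\,a-wa',\,b,\,c).\end{aligned}$$

For $q\in\mathcal O_1$, (2.3) and (5.6) imply

$$q(y)-q(\hat\eta)\approx wq'(\hat\eta)\approx wq'(y).\tag{5.8}$$

Functions in $\mathcal O_2$ change by $O(\varepsilon^3)$ between $y$ and $\hat\eta$. Hence

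$$\hat z_3(y)\approx-C_1\big(-w;\,m(\hat\eta),a(\hat\eta),b(\hat\eta),c(\hat\eta)\big).\tag{5.9}$$

Call a statistic $S$ a *modified signed distance* if it has two properties.

1. For bounded $w$, $S(y)\approx w+\pi(w,y)$, where $\pi(u,y)$ is a polynomial in $u$ of fixed degree with coefficients in $\mathcal O_1$.
2. $\Phi(S)-\Phi(w)\to0$ uniformly for $|w|\le2\sqrt{\log n}$.

The statistics $\hat v$ and $\hat z_3$ qualify by (5.6) and (3.2). So does $\hat z_0$, by (5.7) and Lemma 1.

LEMMA 3. *Let $S$ be a modified signed distance, let $w=w(y)$ be bounded, and let $Y^*$ be the average of $n$ draws with expectation $\hat\eta(y)$. Then*

$$\Pr\{S(Y^*)\le S(y)\}\approx\Phi(\hat z_3(y)),$$

*and the same holds with strict inequality.*

PROOF. Put $s=S(y)$, and let $q\in\mathcal O_1$ be the function $\pi(1-\partial_u\pi)$ at $u=s$. For every $y^*$, the number $u=s-q(y^*)$ solves $u+\pi(u,y^*)\approx s$. The left side of this equation has slope $1+O(\varepsilon)$ for bounded $u$. So, when $|w(y^*)|\le|s|+1$,

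$$S(y^*)-s=\{1+O(\varepsilon)\}\{w(y^*)+q(y^*)-s\}+O(\varepsilon^3).$$

The choice $y^*=y$ shows that $s\approx w+q(y)$. When $|s|+1<|w(y^*)|\le2\sqrt{\log n}$, both $S(y^*)-s$ and $w(y^*)+q(y^*)-s$ have the sign of $w(y^*)$ for large $n$. Larger values of $|W^*|$ have probability $O(\varepsilon^3)$ by Lemma 1.

Apart from that exception, (5.8) places the event in question between two events of the form

$$W^*+q(Y^*)-q(\hat\eta)\le u,\qquad u\approx w\{1+q'(\hat\eta)\},$$

with nonrandom $u$. Apply Lemma 1 from the point $\hat\eta$, where the distance is zero, with $t=1$. The term $q'D^2$ replaces $b$ by $b+q'$. By (5.5), each of the two events has probability

$$\approx\Phi\big(-C_1(-w-wq';\,m,a,b+q',c)\big),$$

with coefficients evaluated at $\hat\eta$. The two occurrences of $q'$ cancel up to $O(\varepsilon^3)$, and (5.9) finishes the proof. ∎

PROOF OF (b) AND (c). For (b), take $S=\hat v$ and $S=\hat z_0$. For (c), fix $\eta\in\partial\mathcal R$ and put $z=-\Phi^{-1}(\alpha)$. Along the line $y=\eta+\varepsilon v\,\nu(\eta)$, with $v$ bounded, we have $\hat\eta(y)=\eta$, and $\hat z_3(y)=v+O(\varepsilon)$ is continuous in $v$. Choose $v$ so that $\hat z_3(y)=z$. Lemma 3 with $S=\hat z_3$ gives

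$$\Pr\{\hat z_3(Y)\le z;\eta\}\approx\Phi(z),\tag{5.10}$$

uniformly for bounded $z$. This is (1.1). ∎

Three companion results of the original paper follow quickly.

- The two-step value $\hat\gamma_1+\hat\gamma_1^2\hat\rho_3+\hat\rho_2$ is a modified signed distance within $O(\varepsilon^2)$ of $\hat z_3$ for bounded $w$. It is therefore second-order accurate.
- In the normal model, several steps are exactly one step of size $T$. Lemma 2 and (5.4) then force $a=c=0$ and $m'=2b$. So $\hat\rho_3=\dots=\hat\rho_6=0$, and the one-step method is third-order accurate.
- In the modified signed likelihood ratio $R^*=R+R^{-1}\log(U/R)$, both $\varepsilon R$ and $\varepsilon U$ are smooth functions of the form $g+O(g^2)$. Thus $R^*$ is a modified signed distance. Its third-order normality [Barndorff-Nielsen (1986)] and Lemma 3 give $R^*\approx\hat z_3$.

5.6. *Accuracy of the least squares fit.* Let $\beta(\gamma)$ be the vector of the ten coefficients in (2.1). Below, $K$ denotes constants. For any $\gamma$, the fit $\check\gamma$ has residual norm at most that of $\gamma$ plus $O(\varepsilon^3)$. Linear independence and the triangle inequality give

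$$\|\beta(\check\gamma)-\beta(\gamma)\|\le K\Big\{\max_\tau|\tilde z_3(y,\tau)-\zeta_3(\gamma,\tau)|+\varepsilon^3\Big\}.\tag{5.11}$$

PROOF OF (d). By (a) and (5.11), $\beta(\check\gamma)\approx\beta(\hat\gamma)$ for bounded $w$. Away from $\gamma_1=0$, the six parameters are smooth functions of $\beta$. ∎

The design in Table 2 of Shimodaira (2004a) combines five values of $t_1$ with two each of $t_2$ and $t_3$, and includes the one- and two-step points. To verify independence, suppose that

$$\ell_1+\ell_2s_2+\ell_3s_2^2+\ell_4s_3+\ell_5s_4=0$$

on the design, with each $\ell_i$ affine in $T$. The one-step points give $\ell_1=0$. The two-step points give

$$\ell_2T^2+\ell_3(T-t_2)t_2+\ell_4(T-t_2)T=0.$$

For each $t_2$ this is a cubic in $T$ with five roots, so it vanishes identically. Putting $T=t_2$ for both values of $t_2$ gives $\ell_2=0$. Then $\ell_3t_2+\ell_4T\equiv0$ for both values, so $\ell_3=\ell_4=0$. The three-step points give $\ell_5=0$. Rounding the sample sizes to integers does not disturb independence for large $n$.

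The proof of the theorem is complete. We end with a supplement that deals with the singularity at $\gamma_1=0$ and with large $|w|$.

PROPOSITION. *The $p$-value $\Phi(-z_3(\check\gamma))$ satisfies* (1.1) *for every $\alpha\ne1/2$. It does so for $\alpha=1/2$ if the term $\rho_4$ is left out of* (2.2).

PROOF. Write $\check z=z_3(\check\gamma)$ and $z=-\Phi^{-1}(\alpha)$, and let $L$ be a large constant. By (5.10) and Lemma 1, we may discard the events $|\hat z_3-z|\le L\varepsilon^3$, $|w|\le L\varepsilon^3$ and $|w|>2\sqrt{\log n}$. It suffices to show that $\check z$ and $\hat z_3$ otherwise lie on the same side of $z$. Note that $z_3+\rho_3$ and $z_3-\rho_4$ are linear functions of $\beta$.

Suppose first that $|w|>|z|+1$. Put $\delta=\varepsilon^{1/2}$. For any $J$, (5.1) shows that the distribution function of a one-step increment of $w$ at $u$ lies between

$$\Phi\big((u-\delta)/\sqrt t\big)-K\varepsilon^J\quad\text{and}\quad\Phi\big((u+\delta)/\sqrt t\big)+K\varepsilon^J.$$

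Indeed, the shift dominates the Edgeworth terms for $|u|\le\log n$, and beyond that range they are $O(\varepsilon^J)$. Conditioning step by step gives the same bounds for the total increment, with $T$ and $3\delta$ in place of $t$ and $\delta$. For large $J$ this yields $\tilde z_3=s_1w+O(\delta)$. Now (5.11), with $\gamma_1=w$ and all $\rho_i=0$, shows that $\check z=w+o(1)$ and $\check\rho_4=o(1)$. Also $\hat z_3=w+o(1)$.

Next let $z\ne0$. The range $|z|/2\le|w|\le|z|+1$ is covered by (d). For $L\varepsilon^3<|w|<|z|/2$, the relation $\beta(\check\gamma)\approx\beta(\hat\gamma)$ gives

$$|\check\gamma_1|\ge|w|/2,\qquad|\check\gamma_1|\check\rho_3^2\le K(\varepsilon^2|w|+\varepsilon^3),\qquad\check z\approx\hat z_3+\hat\rho_3-\check\rho_3.$$

Hence $\check\rho_3^2\le2K(\varepsilon^2+1/L)$. For large $L$ and $n$, both $|\check z|$ and $|\hat z_3|$ are less than $|z|$.

Finally let $z=0$ and $|w|\le1$. Since $\hat\rho_4=O(\varepsilon^2|w|)$ and $w=\hat z_3+O(\varepsilon)$,

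$$\check z-\check\rho_4\approx\hat z_3-\hat\rho_4\approx\{1+O(\varepsilon^2)\}\hat z_3.$$

So $\check z-\check\rho_4$ has the sign of $\hat z_3$. ∎

We make no claim about the unmodified fitted $p$-value at $\alpha=1/2$, where the critical value falls on the singularity of the regression.
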